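\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Var}{\operatorname{Var}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{The sharp bilinear estimate in the Duffin--Schaeffer problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
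\begin{abstract}
We sharpen the bilinear estimate from which Hauke-Treuer, Vazquez and Walker deduced the Duffin--Schaeffer conjecture. If $X$ is the product of the masses of the two sets involved, we replace the loss $X^{\eps}$ by $\exp\big((2+o(1))\sqrt{\log X\log\log\log X/\log\log X}\big)$, and show that the constant $2$ is best possible. We also replace the exponential anatomical saving by a factorial one, with the optimal exponent. Finally, we show that the variance of the number of approximations can be as large as $\Psi\log\log\Psi$, and that the almost sure error term can be as large as $\Psi^{1/2}(\log\Psi)^{3/2-o(1)}$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Given $\psi:\N\to[0,1/2]$ and $\alpha\in[0,1]$, let $S(N,\alpha)$ count the coprime pairs $(a,n)$ with $1\le n\le N$ and $|n\alpha-a|\le\psi(n)$. Its mean value over $\alpha$ is
\[
\Psi(N):=\sum_{n\le N}\frac{2\varphi(n)\psi(n)}{n}.
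\]
Duffin and Schaeffer \cite{DS} conjectured that $S(N,\alpha)\to\infty$ for almost all $\alpha$ whenever $\Psi(N)\to\infty$, and this was proved by Koukoulopoulos and Maynard \cite{KM}. Aistleitner, Borda and Hauke \cite{ABH} obtained an asymptotic formula. Its error term was reduced by Hauke-Treuer, Vazquez and Walker \cite{HVW}, and much further by Koukoulopoulos, Maynard and Yang.

\begin{Theorem}[Theorems 1 and 2, \cite{KMY}]\label{T:KMY}
Let $\psi:\N\to[0,1/2]$ and $\eps>0$. Then $\Var_\alpha S(N,\alpha)\le\Psi(N)+O_\eps(\Psi(N)^{1+\eps})$. If $\Psi(N)\to\infty$, then $S(N,\alpha)=\Psi(N)+O(\Psi(N)^{1/2+\eps})$ as $N\to\infty$, for almost all $\alpha$.
\end{Theorem}

All of these works rest on a bilinear estimate for pairs of integers with a large common divisor. We use the formulation of \cite{HVW}.

\begin{Definition}[Measures and pairs]\label{D:setup}
Let $\psi,\theta:\N\to\R_{\ge0}$ have finite supports $V$ and $W$. Let $f,g:\N\to\R_{\ge0}$ be multiplicative, with
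\begin{equation}\label{eq:conv}
(1\star f)(n)\le n,\qquad (1\star g)(n)\le n\qquad(n\ge1).
\end{equation}
Put $\mu_\psi^f(v):=f(v)\psi(v)/v$ and $\mu_\theta^g(w):=g(w)\theta(w)/w$, let $\mu$ be the product of these two measures, and set
\[
X=X(\psi,\theta):=\mu_\psi^f(V)\,\mu_\theta^g(W),\qquad D_{\psi,\theta}(v,w):=\frac{\max(w\psi(v),v\theta(w))}{\gcd(v,w)}.
\]
For $t\ge1$ and $C\ge0$, let
\[
\cE:=\Big\{(v,w)\in V\times W:\ D_{\psi,\theta}(v,w)\le1,\ \sum_{\substack{p\mid vw/\gcd(v,w)^2\\ p\ge t}}\frac1p\ge C\Big\}.
\]
\end{Definition}

\noindent Nothing is lost by taking $V$ and $W$ to be the full supports, since $\psi$ and $\theta$ may be restricted. Negative $C$ gives the same set as $C=0$.

\begin{Theorem}[Theorem 1.7, \cite{HVW}]\label{T:HVW}
For $0<\eps\le2/5$ we have $\mu(\cE)\ll_\eps(Xe^{-Ct})^{1/2+\eps}$.
\end{Theorem}

For $\psi=\theta$ and $f=g=\varphi$, the bound $\mu(\cE)\ll_{\eps,A}X^{1/2+\eps}e^{-ACt}$ was proved for every fixed $A$ in \cite[Propositions 7.1 and 7.2]{KMY}. Vazquez \cite{V} noted that the method of \cite{HVW} also permits any fixed $A$. These results leave two questions. The first is how much of the loss $X^\eps$ is real. The second, discussed in \cite[Appendix B]{HVW}, is whether the super-exponential decay of the anatomy condition for single integers persists in the bilinear setting. We answer both.

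Write $\log_j$ for the $j$-fold iterated logarithm, and put
\[
\cL(X):=\exp\bigg(\sqrt{\frac{\log X\,\log_3X}{\log_2X}}\bigg)\quad(X\ge100),\qquad\cL(X):=\cL(100)\quad(X<100).
\]
Let $k=k(t,C)\ge0$ be the largest integer such that the first $k$ primes $p\ge t$ have reciprocal sum at most $C$. We use the convention $0^0=1$.

\begin{Theorem}[Main result]\label{T:main}
In the setting of Definition \ref{D:setup}, the following hold.
\begin{enumerate}
\item[(a)] For all $A,\eta>0$,
\[
\mu(\cE)\ll_{A,\eta}X^{1/2}\,\cL(X)^{2+\eta}\,e^{-ACt}.
\]
\item[(b)] For all $\eps,\sigma>0$ with $\eps+\sigma<1/2$,
\[
\mu(\cE)\ll_{\eps,\sigma}X^{1/2+\eps}\,(k\log3t)^{-\sigma k}.
\]
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Optimality]\label{T:sharp}
Let $f=g=\varphi$.
\begin{enumerate}
\item[(a)] For $C=0$ there are examples with $X\to\infty$ and $\mu(\cE)\ge X^{1/2}\cL(X)^{2-o(1)}$.
\item[(b)] For all $t$ and $C$ with $k$ large, there is an example with $\mu(\cE)=X\ge(k\log3t)^{-(1+o(1))k}$. Here $o(1)\to0$ as $k\to\infty$, uniformly in $t$.
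\end{enumerate}
In particular, the constant $2$ in Theorem \ref{T:main}(a) cannot be lowered, and Theorem \ref{T:main}(b) fails if $0<\eps<1/2$ and $\eps+\sigma>1/2$.
\end{Theorem}

\subsection*{Remarks}
\begin{enumerate}
\item Since $Ct<k+1$, Theorem \ref{T:main}(b) contains Theorem \ref{T:HVW} and its refinements quoted above. Our proof does not use them. It therefore also gives a short proof of \cite[Proposition 5.4]{KM}, the key step towards the Duffin--Schaeffer conjecture, by the rescaling in \cite[Section 1]{HVW}.
\item If $C>0$ is fixed and $t\to\infty$, Mertens' theorem gives $k=t^{e^C+o(1)}$. The saving in (b) is then $\exp(-t^{e^C+o(1)})$, in place of $\exp(-O(t))$.
\item The function $\cL$ is the one which governs extremal GCD sums, by work of Bondarenko--Seip \cite{BS} and de la Bret\`eche--Tenenbaum \cite{BT}. We use \cite{BT} for Theorem \ref{T:sharp}(a), but not for the upper bounds.
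\end{enumerate}

\subsection*{Limits to the quantitative theory}
Theorem \ref{T:sharp} shows that one cannot take $\eps=0$ in Theorem \ref{T:HVW}. The variance allows cancellation which $\mu(\cE)$ does not see, so one might still hope that $\Var_\alpha S(N,\alpha)\ll\Psi(N)$. This is false.

\begin{Theorem}[Large variance]\label{T:var}
There are $\psi:\N\to[0,1/2]$ and $N$, with $\Psi(N)$ arbitrarily large, for which $\Var_\alpha S(N,\alpha)\gg\Psi(N)\log_2\Psi(N)$.
\end{Theorem}

One might also hope for an error term as in the law of the iterated logarithm. This fails by a power of $\log\Psi(N)$.

\begin{Theorem}[Large error term]\label{T:ae}
There is $\psi:\N\to[0,1/2]$ with $\Psi(N)\to\infty$ such that, for almost all $\alpha$,
\[
\limsup_{N\to\infty}\frac{|S(N,\alpha)-\Psi(N)|}{\Psi(N)^{1/2}(\log\Psi(N))^{3/2}(\log_2\Psi(N))^{-1/2}}=\infty.
\]
\end{Theorem}

\noindent Thus $\Psi(N)^\eps$ in the error term of Theorem \ref{T:KMY} cannot be replaced by $(\log\Psi(N))^c$ for any $c<3/2$. For comparison, the standard argument \cite[Lemma 1.5]{H} turns a linear variance bound into the exponent $3/2+\eps$. We do not prove upper bounds matching Theorems \ref{T:var} and \ref{T:ae}.

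Section \ref{S:strategy} states two propositions, which are proved in Sections \ref{S:euler} and \ref{S:centred}. Theorem \ref{T:main} is deduced in Section \ref{S:main}, and Theorem \ref{T:sharp} is proved in Section \ref{S:sharp}. Section \ref{S:quant}, which can be read independently, proves Theorems \ref{T:var} and \ref{T:ae}.

\subsection*{Notation}
The letter $p$ denotes a prime, $\nu_p$ the $p$-adic valuation, $\star$ Dirichlet convolution and $\lambda$ Lebesgue measure. We write $e(x)=e^{2\pi ix}$. Given $\eps\in(0,1/6]$, we use the conjugate exponents
\[
q:=\frac2{1-2\eps}\in(2,3],\qquad q':=\frac2{1+2\eps}.
\]

\section{Proof strategy}\label{S:strategy}

We replace the anatomy condition by a multiplicative weight. Given numbers $\beta_p\ge1$, put $\beta(n):=\prod_{p\mid n}\beta_p$ and
\[
\Sigma(\psi,\theta):=\sum_{\substack{(v,w)\in V\times W\\ D_{\psi,\theta}(v,w)\le1}}\mu_\psi^f(v)\,\mu_\theta^g(w)\,\beta\Big(\frac{vw}{\gcd(v,w)^2}\Big).
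\]
To each prime we attach the bilinear form
\[
B_p(x,y):=\sum_ix_iy_i+\beta_p\sum_{i\ne j}p^{-|i-j|/q}x_iy_j
\]
on finitely supported real sequences indexed by $\Z$. A \emph{unit vector} will mean such a sequence with non-negative entries and $\ell^{q'}$-norm $1$. Let $\kappa_p\ge1$ be the supremum of $B_p(x,y)$ over unit vectors $x,y$.

\begin{Proposition}[Euler product bound]\label{P:euler}
There is an absolute constant $\eps_0\in(0,1/6]$ with the following property. Let $0<\eps\le\eps_0$, and let $\cP$ be a finite set of primes containing all $p\le\exp(\eps^{-2})$. Suppose that
\begin{equation}\label{eq:tame}
\beta_p\le2\quad(p\notin\cP),\qquad\sum_{p\notin\cP}\frac{\beta_p-1}p\le1.
\end{equation}
Then, with an absolute implied constant,
\[
\Sigma(\psi,\theta)\ll X^{1/q'}\prod_{p\in\cP}\kappa_p.
\]
\end{Proposition}

Call a pair $(v,w)$ \emph{centred at} $N\in\N$ if, for every $p$, at least one of $\nu_p(v)$ and $\nu_p(w)$ equals $\nu_p(N)$.

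\begin{Proposition}[Centred pairs]\label{P:centred}
Let $0<\eps\le1/6$ and $N\in\N$, and suppose that \eqref{eq:tame} holds with $\cP=\emptyset$. Then the pairs centred at $N$ contribute at most $K_0X^{1/q'}$ to $\Sigma(\psi,\theta)$, where $K_0$ is an absolute constant.
\end{Proposition}

Removing one prime at a time, and showing that a bad configuration concentrates around a single integer $N$, is the method of Green--Walker \cite{GW} and \cite{HVW}, which goes back to \cite{KM}. In those arguments each prime below a threshold costs a constant factor, and only bounded weights $\beta_p$ are allowed. Here each prime of $\cP$ costs only its own norm $\kappa_p$, in the manner of the tensorisation arguments of Bonami and Beckner \cite{Bo,Be}, and its weight is unrestricted. The main work is a precise estimate for $\kappa_p$. The concentration argument is needed only for the remaining primes, over which $\prod\kappa_p$ diverges. A related statement, that GCD sums over sufficiently rough integers are bounded, is due to Hauke-Treuer and Munsch \cite{HM}.

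Proposition \ref{P:centred} is a weighted form of \cite[Proposition 2.2]{HVW}, and uses the same divisor identity. We split the pairs into two classes, which makes the regularity condition imposed there unnecessary.

\section{Proof of Proposition \ref{P:euler}}\label{S:euler}

We may suppose that $X>0$, as otherwise $\Sigma(\psi,\theta)=0$. Fix a prime $p$. For $i,j\ge0$ let $V_i:=\{v\in V:\nu_p(v)=i\}$ and $W_j:=\{w\in W:\nu_p(w)=j\}$, and let $\Sigma_{ij}$ be the part of $\Sigma(\psi,\theta)$ coming from $V_i\times W_j$. The sequences
\begin{equation}\label{eq:xy}
x_i:=\bigg(\frac{\mu_\psi^f(V_i)}{\mu_\psi^f(V)}\bigg)^{1/q'},\qquad y_j:=\bigg(\frac{\mu_\theta^g(W_j)}{\mu_\theta^g(W)}\bigg)^{1/q'},
\end{equation}
extended by zero, are unit vectors. Following \cite[Lemma 3.1]{HVW}, define
\[
\psi_{ij}(v):=\one_{p\nmid v}\,p^{j-\min(i,j)}\psi(p^iv),\qquad\theta_{ij}(w):=\one_{p\nmid w}\,p^{i-\min(i,j)}\theta(p^jw).
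\]

\begin{Lemma}[Removing a prime]\label{L:remove}
Suppose that $\Sigma(\psi_{ij},\theta_{ij})\le KX(\psi_{ij},\theta_{ij})^{1/q'}$ for all $i,j$. Then
\[
\Sigma_{ij}\le KX^{1/q'}\beta_p^{\one_{i\ne j}}p^{-|i-j|/q}x_iy_j.
\]
In particular, $\Sigma(\psi,\theta)\le KX^{1/q'}B_p(x,y)\le K\kappa_pX^{1/q'}$.
\end{Lemma}

\begin{proof}
If $p\nmid vw$, then $D_{\psi_{ij},\theta_{ij}}(v,w)=D_{\psi,\theta}(p^iv,p^jw)$. With $\rho:=f(p^i)g(p^j)p^{-i-j-|i-j|}$ we therefore have
\[
\Sigma_{ij}=\beta_p^{\one_{i\ne j}}\rho\,\Sigma(\psi_{ij},\theta_{ij}),\qquad\mu_\psi^f(V_i)\mu_\theta^g(W_j)=\rho\,X(\psi_{ij},\theta_{ij}).
\]
Hence $\Sigma_{ij}\le K\beta_p^{\one_{i\ne j}}\rho^{1/q}X^{1/q'}x_iy_j$. Finally $\rho\le p^{-|i-j|}$, by \eqref{eq:conv}.
\end{proof}

The size of the off-diagonal part of $B_p$ is measured by
\begin{equation}\label{eq:b}
b_p:=\beta_p\sum_{d\ge1}p^{-d/q}\le5\beta_pp^{-1/q}.
\end{equation}

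\begin{Lemma}[The local form]\label{L:local}
Let $0<\eps\le1/6$. We always have $\kappa_p\le1+2b_p$. If $\ell_p:=\log(\eps/b_p)\ge10$, then the following hold.
\begin{enumerate}
\item[(i)] For a quantity $c(\eps)$ which depends only on $\eps$ and tends to $1$ as $\eps\to0$,
\[
\kappa_p\le1+c(\eps)\,b_p^q\Big(2+\frac1{2\eps(\ell_p-1)}\Big).
\]
\item[(ii)] Let $x,y$ be unit vectors with $B_p(x,y)\ge1$. Then there is an index $i_0$, with $x_{i_0}+y_{i_0}>0$, such that the terms of $B_p(x,y)$ with $i\ne i_0$ and $j\ne i_0$ sum to at most $8(b_p/\eps)^{2(q-1)}$.
\end{enumerate}
\end{Lemma}

\begin{proof}
We drop the subscript $p$. The off-diagonal part of $B$ has norm at most $2b$ on $\ell^2$. Since $\|\cdot\|_2\le\|\cdot\|_{q'}$, this gives $\kappa\le1+2b$.

Now let $\ell\ge10$, so that $2b\le\eps$ and $B$ is positive semidefinite. Let $x,y$ be unit vectors with $B(x,y)\ge1$, and put $z:=(x+y)/\|x+y\|_{q'}$. Then $x,y\le2z$ pointwise, and
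\[
1\le B(x,y)\le\tfrac14B(x+y,x+y)\le B(z,z).
\]
Let $z_{i_0}$ be a largest entry of $z$, and let $u$ be the $\ell^{q'}$-norm of the other entries. Since $2-q'=2\eps q'$,
\[
1\le(1+2b)\|z\|_2^2\le e^{2b}z_{i_0}^{2-q'}=e^{2b}(1-u^{q'})^{2\eps}.
\]
It follows that $u^{q'}\le b/\eps\le e^{-10}$.

Next we separate the index $i_0$. The off-diagonal entries in a row of $B$ have $\ell^q$-norm at most $2^{1/q}b$, so H\"older's inequality gives
\begin{equation}\label{eq:local}
1\le B(z,z)\le z_{i_0}^2+2^{1+1/q}bu+(1+2b)u^2\le1+2^{1+1/q}bu-\tau u^{q'},
\end{equation}
where $\tau:=1-e^{2b}u^{2-q'}$. Our first bound for $u$ shows that $\tau\ge1-e^{-19\eps}\ge3\eps$. As $2^{1+1/q}<3$, we deduce from \eqref{eq:local} that $\eps u^{q'}\le bu$, that is,
\begin{equation}\label{eq:u}
u\le(b/\eps)^{q-1}.
\end{equation}
The terms in (ii) sum to at most $(1+2b)(2u)^2$, which proves (ii).

By \eqref{eq:u} we have $u^{2-q'}\le e^{-(q-2)\ell}\le e^{-4\eps\ell}$. Thus $\tau\ge1-e^{-4\eps(\ell-1)}$, and so $1/\tau\le1+1/(4\eps(\ell-1))$. Applying Young's inequality in \eqref{eq:local}, and then $\tau\ge3\eps$, we obtain
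\[
B(z,z)-1\le\frac{2^{q+1}b^q}{q(q'\tau)^{q-1}}\le c(\eps)\frac{2b^q}\tau,\qquad c(\eps):=\frac{2^q(3\eps)^{2-q}}{q(q')^{q-1}}.
\]
This proves (i).
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:euler}, assuming Proposition \ref{P:centred}]
We apply Lemma \ref{L:remove} once for each prime of $\cP$. It then suffices to show that
\begin{equation}\label{eq:rough}
\Sigma(\psi,\theta)\le2K_0X^{1/q'}
\end{equation}
whenever no element of $V\cup W$ has a prime factor in $\cP$. The weights $\beta_p$ with $p\in\cP$ now play no part, so we set them equal to $1$.

We argue by induction on the number of primes dividing some element of $V\cup W$. For each such prime $p$, the inductive hypothesis lets us use Lemma \ref{L:remove} with $K=2K_0$. If for one of them the vectors \eqref{eq:xy} satisfy $B_p(x,y)<1$, then \eqref{eq:rough} follows. So suppose that $B_p(x,y)\ge1$ for all of them. This includes the base case, in which there are none.

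Each of these primes exceeds $\exp(\eps^{-2})$ and has $b_p\le10p^{-1/q}$, so $\ell_p\ge10$ if $\eps_0$ is small. Let $i_p\ge0$ be the index given by Lemma \ref{L:local}(ii), and put $N:=\prod p^{i_p}$. A pair which is not centred at $N$ has $\nu_p(v)\ne i_p$ and $\nu_p(w)\ne i_p$ for some such $p$. By Lemmas \ref{L:remove} and \ref{L:local}(ii), these pairs contribute at most
\[
2K_0X^{1/q'}\sum_{p>\exp(\eps^{-2})}8\Big(\frac{10}\eps\Big)^4p^{-1-2\eps}.
\]
The sum is $O(\eps^{-5}e^{-2/\eps})$, and so is at most $1/2$ if $\eps_0$ is small. The centred pairs contribute at most $K_0X^{1/q'}$, by Proposition \ref{P:centred}. This proves \eqref{eq:rough}.
\end{proof}

\section{Proof of Proposition \ref{P:centred}}\label{S:centred}

For $n\in\N$ write $n/N=n^+/n^-$ in lowest terms, and put $\gamma(n):=\beta(n^+)\beta(n^-)$.

\begin{Lemma}[Weighted count]\label{L:count}
For all $y>0$,
\[
\sum_{w:\,w^+\le y}\frac{g(w)}{ww^-}\,\gamma(w)^4\ll y,
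\]
with an absolute implied constant. The same holds with $f$ in place of $g$.
\end{Lemma}

\begin{proof}
Write $\beta^4=1\star h$, where $h\ge0$ is multiplicative and supported on square-free integers, with $h(p)=\beta_p^4-1\le15(\beta_p-1)$. By \eqref{eq:tame} we have $H:=\sum_dh(d)/d\le e^{15}$.

Fix $w^+=m$, and write $N=N_1N_2$, where $N_2$ is the largest divisor of $N$ coprime to $m$. Then $w^-\mid N_2$, and $w$ is the product of the coprime numbers $mN_1$ and $N_2/w^-$. Since $ww^-=mN$ and $g(mN_1)\le mN_1$, we have $g(w)/(ww^-)\le g(N_2/w^-)/N_2$. By \eqref{eq:conv},
\[
\frac1{N_2}\sum_{n\mid N_2}g(N_2/n)\beta(n)^4=\frac1{N_2}\sum_{d\mid N_2}h(d)\,(1\star g)(N_2/d)\le H.
\]
The sum in the lemma is therefore at most $H\sum_{m\le y}\beta(m)^4\le H^2y$.
\end{proof}

Let $(v,w)$ be centred at $N$. Then $v^+,v^-,w^+,w^-$ are pairwise coprime, so $v/w=v^+w^-/(v^-w^+)$ in lowest terms. Hence the weight of the pair is $\gamma(v)\gamma(w)$, and the condition $D_{\psi,\theta}(v,w)\le1$ reads
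\begin{equation}\label{eq:centredbounds}
\psi(v)\le\frac1{v^-w^+},\qquad\theta(w)\le\frac1{v^+w^-}.
\end{equation}
For integers $a,b\ge0$, let $\cE_{ab}$ be the set of centred pairs in $V\times W$ which satisfy \eqref{eq:centredbounds} and have $2^a\le\gamma(v)<2^{a+1}$ and $2^b\le\gamma(w)<2^{b+1}$.

Let $\rho>0$. For fixed $v$, \eqref{eq:centredbounds} and Lemma \ref{L:count} give
\[
\sum_{\substack{w:\,(v,w)\in\cE_{ab}\\ w^+\le\rho v^+}}\mu_\theta^g(w)\le\frac{16^{-b}}{v^+}\sum_{w:\,w^+\le\rho v^+}\frac{g(w)}{ww^-}\,\gamma(w)^4\ll16^{-b}\rho.
\]
The other pairs of $\cE_{ab}$ have $v^+<w^+/\rho$, and for these we fix $w$ and sum over $v$. Thus
\[
\mu(\cE_{ab})\ll16^{-b}\rho\,\mu_\psi^f(V)+16^{-a}\rho^{-1}\mu_\theta^g(W).
\]
Optimising $\rho$ gives $\mu(\cE_{ab})\ll4^{-a-b}X^{1/2}$. We also have $\mu(\cE_{ab})\le X$. Taking the geometric mean of these bounds with weights $2/q\ge2/3$ and $1-2/q$, we find that $\mu(\cE_{ab})\ll2^{-4(a+b)/3}X^{1/q'}$. So the centred pairs contribute at most
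\[
\sum_{a,b\ge0}2^{a+b+2}\mu(\cE_{ab})\ll X^{1/q'},
\]
as required.\qed

\section{Proof of Theorem \ref{T:main}}\label{S:main}

In both parts we verify \eqref{eq:tame} in the same way. If $y\ge2$ and $\beta_p=e^{y/(2p)}$ for $p>y$, then these $\beta_p$ are at most $2$, and $\sum_{p>y}(\beta_p-1)/p\le y\sum_{p>y}p^{-2}\le1$.

\begin{proof}[Proof of part (a)]
We may assume that $A\ge1$, and we let all constants depend on $A$. Put $\beta_p=e^{At/p}$ for $p\ge t$ and $\beta_p=1$ otherwise, so that $\mu(\cE)\le e^{-ACt}\Sigma(\psi,\theta)$. Let $\eps=1/M$ with $M$ large. Let $\cP$ consist of the primes $p\le e^{M^2}$ and the primes in $[t,2At]$. Then \eqref{eq:tame} holds. We claim that
\begin{equation}\label{eq:product}
\sum_{p\in\cP}\log\kappa_p\le(1+o(1))\frac{M\log_2M}{2\log M}
\end{equation}
as $M\to\infty$, uniformly in $t$.

By \eqref{eq:b}, and since $(q-2)\log M\ll1$, there is a constant $c_1\ge0$ such that $q\ell_p\ge\log(p/M^2)-c_1$. Put $Y:=e^{c_1+30}M^2$. For $p\le Y$ we have $\log\kappa_p\le2b_p\ll p^{-1/2}$, so these primes contribute $O(M/\log M)$.

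For $p>Y$ we have $q\ell_p\ge30+\log(p/Y)$. Hence $\ell_p\ge10$ and $q(\ell_p-1)\ge\log(ep/Y)$. Moreover $b_p^q=(1+o(1))\beta_p^q/p$ and $\beta_p^q=1+O(\one_{p\ge t}\,t/p)$. Lemma \ref{L:local}(i) now gives
\[
\log\kappa_p\le\frac{(1+o(1))M}{p\log(ep/Y)}+O\Big(\frac1p+\one_{p\ge t}\frac{Mt}{p^2}\Big).
\]
Summed over the primes $p>Y$ in $\cP$, the two error terms contribute $O(\log M)$ and $O(M/\log M)$ respectively. By Mertens' theorem and partial summation,
\[
\sum_{p>Y}\frac1{p\log(ep/Y)}=\int_0^\infty\frac{du}{(1+u)(\log Y+u)}+O\Big(\frac1{\log Y}\Big)=\frac{\log_2Y+O(1)}{\log Y}.
\]
Since $\log Y\sim2\log M$, this proves \eqref{eq:product}.

By Proposition \ref{P:euler},
\[
\mu(\cE)\ll X^{1/2}e^{-ACt}\exp\Big(\frac{\log X}M+(1+o(1))\frac{M\log_2M}{2\log M}\Big).
\]
If $X$ is bounded in terms of $A$ and $\eta$, take $M$ to be a large constant. Otherwise take $M=(\log X\log_2X/\log_3X)^{1/2}$. Each of the two terms in the exponential is then $(1+o(1))\log\cL(X)$.
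\end{proof}

\begin{proof}[Proof of part (b)]
Suppose first that $\eps\le\eps_0$, and let constants depend on $\eps$ and $\sigma$. For any weights, Lemma \ref{L:local} gives
\begin{equation}\label{eq:crude}
\log\kappa_p\ll b_p^q\ll\beta_p^q/p.
\end{equation}
Indeed, if $\ell_p<10$ then $b_p\gg1$, and so $2b_p\ll b_p^q$.

Put $R:=k\log3t$. Proposition \ref{P:euler} with all $\beta_p=1$ gives $\mu(\cE)\ll X^{1/q'}$, which suffices if $R$ is bounded. So let $R$ be large. Let $p_1<p_2<\cdots$ be the primes $p\ge t$, and put $T:=p_k$. Chebyshev's estimates give $T\ll k^2t$. Fix $\sigma'$ with $\sigma<\sigma'<1/q$, put $s:=\sigma'\log R\ge1$, and take
\[
\beta_p:=\exp\big(s\min(1,T/p)\big)\quad(p\ge t),\qquad\beta_p:=1\quad(p<t).
\]

Let $\mathcal{S}$ be a set of primes $p\ge t$ with reciprocal sum at least $C$, and suppose that it omits exactly $r$ of $p_1,\dots,p_k$. Since $C\ge\sum_{i\le k}1/p_i$, the primes of $\mathcal{S}$ above $T$ have reciprocal sum at least $r/T$. Hence $\sum_{p\in\mathcal{S}}\min(1,T/p)\ge k$. It follows that $\mu(\cE)\le e^{-sk}\Sigma(\psi,\theta)$.

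Let $\cP$ consist of the primes $p\le\exp(\eps^{-2})$ and the primes in $[t,2sT]$, so that \eqref{eq:tame} holds. Note that $2sT\ll R^3t$. By \eqref{eq:crude} and Mertens' theorem,
\[
\sum_{p\in\cP}\log\kappa_p\ll1+R^{q\sigma'}\sum_{t\le p\le2sT}\frac1p\ll1+\frac{R^{q\sigma'}\log R}{\log3t}\ll k,
\]
because $q\sigma'<1$. Proposition \ref{P:euler} gives $\mu(\cE)\ll X^{1/q'}R^{-\sigma'k}e^{O(k)}\ll X^{1/q'}R^{-\sigma k}$.

If $\eps>\eps_0$, put $\vartheta:=(1-2\eps)/(1-2\eps_0)$. Apply the case just proved to the pair $(\eps_0,\sigma/\vartheta)$, and take the geometric mean with the bound $\mu(\cE)\le X$, with weights $\vartheta$ and $1-\vartheta$.
\end{proof}

\section{Proof of Theorem \ref{T:sharp}}\label{S:sharp}

\begin{proof}[Proof of part (a)]
By \cite[Th\'eor\`eme 1.1]{BT}, as $N\to\infty$ there are sets $\cM$ of $N$ positive integers with
\[
\sum_{v,w\in\cM}\frac{\gcd(v,w)}{\sqrt{vw}}=N\cL(N)^{2\sqrt2+o(1)}.
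\]
The pairs with $vw/\gcd(v,w)^2>N^4$ contribute at most $1$. The others fall into $O((\log N)^2)$ classes of the form
\[
R_1\le\frac v{\gcd(v,w)}<2R_1,\qquad R_2\le\frac w{\gcd(v,w)}<2R_2,
\]
with $R_1,R_2\ge1$. So one class $\mathcal{F}$ has $|\mathcal{F}|\ge(R_1R_2)^{1/2}N\cL(N)^{2\sqrt2-o(1)}$.

We first arrange that $\varphi(v)/v$ is not too small. Let $\cP$ be the set of primes dividing $vw/\gcd(v,w)^2$ for some $(v,w)\in\mathcal{F}$, so that $|\cP|\ll N^3$. Write each $v\in\cM$ as $v_1v_2$, where $v_1$ is composed of primes in $\cP$ and $v_2$ is coprime to them. Replace the distinct values of $v_2$ by distinct primes outside $\cP$. This map is injective on $\cM$. It preserves $v/w$ for $(v,w)\in\mathcal{F}$, since such pairs have $v_2=w_2$. After the replacement every $v\in\cM$ has $O(N^3)$ distinct prime factors, and so $\varphi(v)/v\gg1/\log N$.

Take $\psi=\one_\cM/(2R_2)$ and $\theta=\one_\cM/(2R_1)$. Then $\mathcal{F}\subset\cE$, and
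\[
X\le\frac{N^2}{R_1R_2},\qquad\mu(\cE)\gg\frac{|\mathcal{F}|}{R_1R_2(\log N)^2}.
\]
Hence $\mu(\cE)\ge X^{1/2}\cL(N)^{2\sqrt2-o(1)}$. Since $\mu(\cE)\le X$, this forces $X\to\infty$. Finally, $\cL(X)\le\cL(N^2)=\cL(N)^{\sqrt2+o(1)}$.
\end{proof}

\begin{proof}[Proof of part (b)]
Let $\cP$ be a finite set of primes $p\ge t$, and let $1\le r\le|\cP|$ be such that any $r$ of them have reciprocal sum at least $C$. Let $N$ be the product of the primes in $\cP$. Put $\psi(N)=1$, put $\theta(N/n)=1/n$ for each $n\mid N$ with exactly $r$ prime factors, and let $\psi,\theta$ vanish elsewhere. Then $\cE=V\times W$, and
\[
\mu(\cE)=X\ge\Big(\frac{\varphi(N)}N\Big)^2\binom{|\cP|}r(\max\cP)^{-r}\ge\Big(\frac{\varphi(N)}N\Big)^2\Big(\frac{|\cP|}{r\max\cP}\Big)^r.
\]

Fix $\eta\in(0,1/2)$ and let $k$ be large in terms of $\eta$. If $k\le t^{1-\eta}$, let $\cP$ be the set of primes in $[t,(1+\eta)t]$ and take $r=\lceil(1+\eta)(k+1)\rceil$. This is admissible, since $C<(k+1)/t$ and $|\cP|\gg_\eta t/\log t$. We get $X\ge(k\log3t)^{-(1+2\eta)k}$.

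If $k>t^{1-\eta}$, let $\cP$ consist of the first $k+1$ primes $p\ge t$ and take $r=k+1$. Then $\max\cP\le k^{1+3\eta}$ and $\varphi(N)/N\ge1/(k+2)$, so $X\ge k^{-(1+4\eta)k}$. As $\eta$ is arbitrary, the result follows.
\end{proof}

\section{The quantitative problem}\label{S:quant}

The letters $k$, $s$ and $M$ are now free for other uses. We write $\mathcal{A}_n$ for the set of $\alpha\in[0,1]$ such that $|n\alpha-a|\le\psi(n)$ for some $a$ coprime to $n$.

\subsection*{The variance}
The idea is to use denominators divisible by all primes up to $z$. This makes each $\mathcal{A}_n$ smaller by a factor of about $\log z$, but we can keep many Fourier coefficients of the counting function of size $1$.

\begin{proof}[Proof of Theorem \ref{T:var}]
Let $z$ be a large integer, and let $\cB$ be the set of integers $\prod_{p\le z}p^{j_p}$ with $1\le j_p\le2z^2$. Call $h\in\cB$ \emph{interior} if $z\le\nu_p(h)<2z^2$ for all $p\le z$. At least half the elements of $\cB$ are interior. Let $\chi$ be the completely multiplicative function whose value at the $m$th prime is $i^m$.

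Put $w:=\one_{[1/2,1]}$. For $H>0$ define $\psi(n)=n/(2H)$ on $\cB\cap[H/2,H]$, with $\psi=0$ elsewhere, and set
\[
F_H:=\sum_{n\in\cB}\chi(n)w(n/H)\one_{\mathcal{A}_n}.
\]
In terms of the Ramanujan sums $c_n(h)$, its Fourier coefficient at $h\ge1$ is
\[
\widehat{F_H}(h)=\chi(h)\frac{\sin(\pi h/H)}\pi\,w_h\Big(\frac hH\Big),\qquad w_h(x):=\sum_{n\in\cB}\chi(n)\overline{\chi(h)}\,\frac{c_n(h)}h\,w\Big(\frac{xn}h\Big).
\]

Let $h$ be interior and $\operatorname{Re}s=1/2$, and put $y_p:=\chi(p)p^{-s}$, so that $|y_p|^2=1/p$. Recall that for $a\ge1$ the sum $c_{p^a}(p^j)$ equals $p^a(1-1/p)$ if $a\le j$, equals $-p^j$ if $a=j+1$, and vanishes otherwise. So the Mellin transform $\int_0^\infty w_h(x)x^{s-1}dx$ is that of $w$ multiplied by
\[
\prod_{p\le z}\bigg(\Big(1-\frac1p\Big)\sum_{0\le l<\nu_p(h)}\overline{y_p}^{\,l}-y_p\bigg)=\prod_{p\le z}\Big(\frac{1-y_p}{1-\overline{y_p}}+O(p^{-z/2})\Big)=(1+o(1))\prod_{p\le z}\frac{1-y_p}{1-\overline{y_p}},
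\]
uniformly in $h$ and $s$ as $z\to\infty$. The last product has modulus $1$. It also converges for each $s$, because $\chi(p)$ and $\chi(p)^2$ have bounded partial sums, so that $\sum y_p$ and $\sum y_p^2$ converge. By Plancherel's theorem and dominated convergence, $w_h$ tends in $L^2(0,\infty)$ to a fixed non-zero function, uniformly in interior $h$. The function $\sin^2(\pi x)/x$ is bounded and positive almost everywhere. So for large $z$,
\[
\int_0^\infty|\widehat{F_H}(h)|^2\,\frac{dH}H=\int_0^\infty\frac{\sin^2(\pi x)}{\pi^2x}|w_h(x)|^2\,dx\gg1.
\]

Write $F_H=\sum_{r=0}^3i^rS_{H,r}$ almost everywhere, where $S_{H,r}$ counts the approximations whose denominator has $\chi(n)=i^r$. Let $\Psi_{H,r}$ be the mean of $S_{H,r}$. By Bessel's inequality and Mertens' theorem respectively,
\[
\sum_r\int_0^\infty\Var S_{H,r}\,\frac{dH}H\gg|\cB|,\qquad\sum_r\int_0^\infty\Psi_{H,r}\,\frac{dH}H\le\sum_{n\in\cB}\frac{\varphi(n)}n\ll\frac{|\cB|}{\log z}.
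\]
Hence $\Var S_{H,r}\gg\Psi_{H,r}\log z>0$ for some $H$ and $r$. Theorem \ref{T:KMY} forces $\Psi_{H,r}\to\infty$ as $z\to\infty$. Since $\Psi_{H,r}\le|\cB|=e^{O(z)}$, we have $\log z\gg\log_2\Psi_{H,r}$.
\end{proof}

\subsection*{The almost sure error term}
Approximations with a denominator $h$ can be imitated by approximations with denominators $h/p$, as in the counterexample of Duffin and Schaeffer (see \cite[Appendix A]{HVW}). By choosing the sizes of the primes $p$, we can make $S(N,\alpha)$ meet the values of $h$ in any order. We therefore need an exponential sum with bounded coefficients whose partial sums are large in some order.

The use of functions constant on lines in the next lemma was suggested by an example of Demeter \cite{De}, which Karagulyan \cite{Ka} applied to rearranged Fourier series. Concentrating on a set of measure $1/L$ is a classical device; compare \cite{BP}.

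\begin{Lemma}[Large partial sums]\label{L:trig}
Let $d$ be sufficiently large, let $M=p_1\cdots p_d$ be a product of distinct primes $p_k\ge d^2$, and let $L\in\N$. Then there are a set $J\subset\N$ with $|J|=LM^2$, weights $\rho_j\in[0,1/4]$, a map $s:J\to\{1,\dots,3^d\}$ and a set $E\subset[0,1]$ of measure $1/L$, such that
\begin{equation}\label{eq:trig}
\int_E\max_r\Big|\sum_{j\in J,\ s(j)\le r}\rho_je(j\vartheta)\Big|\,d\vartheta\gg dM.
\end{equation}
\end{Lemma}

\begin{proof}
Put $\omega=e(1/3)$ and choose $m$ with $d\le3^m<3d$. For each $k$ choose a map $\tau_k:\Z/p_k\Z\to\F_3^{m+1}$ whose fibres differ in size by at most one. Then $|\E_u\,\omega^{\zeta\cdot\tau_k(u)}|\le3^{m+1}/p_k\le9/d$ for $\zeta\ne0$. For $\eta\in\F_3^d$, extended by zeros, put
\[
\eta^{(k)}:=(\eta_k+1,\eta_{k+1},\dots,\eta_{k+m})\qquad(1\le k\le d).
\]
For $u\in\Z/M\Z$, the function $\eta\mapsto\sum_k\eta^{(k)}\cdot\tau_k(u)$ is affine. Write it as $\gamma(u)+\eta\cdot T(u)$, and define
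\[
c(\eta):=\frac1{M^3}\sum_{u,u'\in\Z/M\Z}\ \sum_{a,b\in(\Z/M\Z)^\times}\omega^{\gamma(u')-\gamma(u)+\eta\cdot(T(u')-T(u))}\,e\Big(\frac{ab(u-u')}M\Big).
\]
The sum of $e(ab(u-u')/M)$ over $a,b$ is $\prod_k(p_k-1)(p_k\one_{p_k\mid u-u'}-1)$. By the Chinese remainder theorem,
\[
c(\eta)=\prod_{k=1}^d\Big(1-\frac1{p_k}\Big)\Big(1-\big|\E_u\,\omega^{\eta^{(k)}\cdot\tau_k(u)}\big|^2\Big).
\]
Thus $c(\eta)=0$ if some $\eta^{(k)}$ vanishes, and $c(\eta)\ge1-82/d$ otherwise.

Let $H_k^\pm$ be the set of $\eta$ with $\eta_k=\pm1$ and $\eta_l=0$ for all $l>k$. On $H_k^-$ we have $\eta^{(k)}=0$. On $H_k^+$ the vector $\eta^{(l)}$ never vanishes if $l\ge k-m$, and vanishes with probability $3^{-m-1}\le1/(3d)$ if $l<k-m$. Therefore
\begin{equation}\label{eq:bias}
\sum_{k=1}^d\big(\E_{\eta\in H_k^+}-\E_{\eta\in H_k^-}\big)c(\eta)\gg d.
\end{equation}
Let $\iota:\F_3^d\to\{1,\dots,3^d\}$ be the lexicographic enumeration. For $y,y'\in\F_3^d$,
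\begin{equation}\label{eq:sign}
\sum_{k=1}^d\big(\E_{\eta\in H_k^+}-\E_{\eta\in H_k^-}\big)\omega^{\eta\cdot(y'-y)}=3\sqrt3\,i\ \E_{z\in\F_3^d}\operatorname{sgn}\big(\iota(y'+z)-\iota(y+z)\big).
\end{equation}
Indeed, both sides vanish if $y=y'$. Otherwise both equal $\pm i\sqrt3$, according as the first non-zero coordinate of $y'-y$ is $\pm1$.

Insert \eqref{eq:sign} into \eqref{eq:bias}, and fix a value of $z$ for which the resulting sum has modulus $\gg d$. For $\xi=(-bu',b)\in(\Z/M\Z)^2$ with $b$ a unit, put $A(\xi):=\omega^{\gamma(u')}$ and $s(\xi):=\iota(T(u')+z)$. For all other $\xi$ put $A(\xi):=0$ and $s(\xi):=1$. With $x=(a,au)$ we have $\xi\cdot x=ab(u-u')$. A sum weighted by $\operatorname{sgn}(s(\xi)-r)$ is a signed sum of three partial sums, so
\begin{equation}\label{eq:finite}
\E_{x\in(\Z/M\Z)^2}\max_r\Big|\sum_{s(\xi)\le r}A(\xi)e(\xi\cdot x/M)\Big|\gg dM.
\end{equation}

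Represent each $\xi$ in $[-M/2,M/2]^2$. The mean of $e(\xi\cdot\phi)$ over $\phi\in[-\frac1{2M},\frac1{2M}]^2$ lies in $[4/\pi^2,1]$. Divide $A(\xi)$ by this mean. By the triangle inequality, \eqref{eq:finite} then holds with the average over $x/M$ replaced by an integral over $(\R/\Z)^2$. The new coefficients have modulus at most $3$. Splitting their real and imaginary parts according to sign and dividing by $12$, we obtain weights $\rho_\xi\in[0,1/4]$ with
\[
\int_{(\R/\Z)^2}\max_r\Big|\sum_{s(\xi)\le r}\rho_\xi\,e(\xi\cdot\phi)\Big|\,d\phi\gg dM.
\]

Finally let $B$ be a large integer, and let $J$ consist of the numbers $j=\xi_1+B\xi_2+B^2l$ with $1\le l\le L$. Put $\rho_j:=\rho_\xi$ and $s(j):=s(\xi)$. Let $E$ be the set of $\vartheta$ for which $B^2\vartheta$ is within $1/(2L)$ of an integer. On $E$ we have $|\sum_le(lB^2\vartheta)|\ge2L/\pi$. Since $(\vartheta,B\vartheta,B^2\vartheta)$ becomes equidistributed in $(\R/\Z)^3$ as $B\to\infty$, we obtain \eqref{eq:trig}.
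\end{proof}

\begin{Proposition}[A finite block]\label{P:block}
There is an absolute constant $c>0$ with the following property. For $d,M,L$ as in Lemma \ref{L:trig}, there is a finitely supported $\psi:\N\to[0,1/2]$ such that $\Psi(N)\le LM^2$ for all $N$, and
\[
\lambda\big(\{\alpha\in[0,1]:\ \max_N|S(N,\alpha)-\Psi(N)|\ge c\,dLM\}\big)\ge c/L.
\]
\end{Proposition}

\begin{proof}
Take $J,\rho_j,s,E$ from Lemma \ref{L:trig}, and let $Y>\max J$ be sufficiently large in terms of these data. For $j\in J$ we choose disjoint finite sets $\cP_j$ of primes above $Y$, with products $P_j$. We require that the primes of $\cP_j$ exceed those of $\cP_{j'}$ whenever $s(j)<s(j')$. We also require that the proportion of residues $a$ modulo $P_j$ with $\gcd(a,P_j)$ prime is within $1/Y$ of $\rho_j$.

To achieve this, treat the indices in order of decreasing $s(j)$, and add consecutive new primes to $\cP_j$ one at a time. The proportion starts at $0$ and changes by at most $1/Y$ at each step. It would reach $e^{-1}+O(1/Y)>1/4$ when $\sum_{p\in\cP_j}1/p$ first exceeded $1$, so we can stop in time. We now redefine $\rho_j$ to be this proportion. For large $Y$ this preserves \eqref{eq:trig}.

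For $x\in\R/\Z$, let $I_j(x)$ be the indicator of the event that $|P_jx-a|\le1/4$ for some integer $a$ with $\gcd(a,P_j)$ prime. Its mean is $\rho_j/2$. For $\mathbf{x}\in(\R/\Z)^J$ put
\[
Z(\mathbf{x}):=\max_r\Big|\sum_{s(j)\le r}\big(I_j(x_j)-\rho_j/2\big)\Big|.
\]

\textbf{A random model.} Let $\vartheta_0,\vartheta\in[0,1)$ and $u_j\in\Z/P_j\Z$ be independent and uniform, and put $x_j:=(\vartheta_0+j\vartheta+u_j)/P_j$. For integers $c_j$, the expectation $\E\,e(\sum_jc_jx_j)$ equals $1$ if
\begin{equation}\label{eq:relations}
\sum_j\frac{c_j}{P_j}=\sum_j\frac{jc_j}{P_j}=0,
\end{equation}
and equals $0$ otherwise. (The first equation forces $P_j\mid c_j$ for all $j$, because the $P_j$ are pairwise coprime.) In particular the $x_j$ are uniform and pairwise independent.

The Menshov--Rademacher inequality states that $\|\max_r|\phi_1+\dots+\phi_r|\|_2^2\ll(\log R)^2\sum_r\|\phi_r\|_2^2$ for orthogonal functions $\phi_1,\dots,\phi_R$ with $R\ge2$. With $R=3^d$ it gives $\E Z^2\ll d^2LM^2$. On the other hand,
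\[
\E\big[(I_j(x_j)-\rho_j/2)\,e(-\vartheta_0)\,\big|\,\vartheta\big]=\rho_je(j\vartheta)/\pi.
\]
So \eqref{eq:trig} gives $\E[Z\one_{\vartheta\in E}]\ge2c_0dM$ for an absolute constant $c_0>0$. As $\lambda(E)=1/L$, it follows that $\E[Z\one_{Z>c_0dLM}]\ge c_0dM$. By Cauchy--Schwarz,
\begin{equation}\label{eq:model}
\mathbb{P}(Z>c_0dLM)\gg1/L.
\end{equation}

\textbf{Realising the model.} Put $Q:=\prod_{p\le Y}p$ and $h_j:=H+Qj$. Here $H$ runs through the arithmetic progression defined by $H\equiv1\pmod Q$ and $h_j\equiv P_j\pmod{P_j^2}$ for all $j$. The $h_j$ have no prime factor up to $Y$, and so are pairwise coprime. Hence $m_j:=h_j/P_j$ is coprime to the modulus of the progression. Any other prime $p$ divides $m_j$ for a proportion $1/p$ of the values of $H$. By averaging, there are arbitrarily large $H$ in the progression with
\begin{equation}\label{eq:fewprimes}
\sum_{j\in J}\sum_{p\mid m_j}\frac1p\le\frac{2|J|}Y.
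\end{equation}
For fixed integers $c_j$ and large $H$, we have $\sum_jc_jm_j=0$ if and only if \eqref{eq:relations} holds. So the distribution of $(m_j\alpha)_{j\in J}$, with $\alpha$ uniform in $[0,1]$, tends to that of $\mathbf{x}$. The function $Z$ is locally constant at almost every value of $\mathbf{x}$. We may therefore fix a large $H$ satisfying \eqref{eq:fewprimes} for which \eqref{eq:model} holds with $Z=Z((m_j\alpha)_j)$.

Define $\psi(h_j/p):=1/(4p)$ for $j\in J$ and $p\in\cP_j$, and let $\psi$ vanish elsewhere. For large $H$ these denominators are distinct, and they increase as $p$ decreases. So for every $r$, those with $s(j)\le r$ form an initial segment of the support of $\psi$.

The denominators belonging to $j$ give one solution if $|h_j\alpha-a|\le1/4$ for some $a$ with $\gcd(a,h_j)\in\cP_j$, and none otherwise. In particular $\Psi(N)\le|J|$. This count agrees with $I_j(m_j\alpha)$ unless the integer nearest to $h_j\alpha$ shares a factor with $m_j$. By \eqref{eq:fewprimes}, all the counts agree outside a set of measure $2|J|/Y$, and their means differ by at most $2|J|/Y$ in total. As $Y$ is large, the proposition follows from \eqref{eq:model}.
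\end{proof}

\begin{proof}[Proof of Theorem \ref{T:ae}]
For each large integer $K$ put $L=L_K:=\lfloor K\log K\log_2K\rfloor$ and $d:=\lfloor K/(10\log K)\rfloor$. Choose $d-1$ primes in $[d^2,2d^2]$; their product is at most $e^{K/5}$. By Bertrand's postulate we can add one larger prime so that the product $M$ satisfies $2^{K-2}\le LM^2\le2^K$. Proposition \ref{P:block} gives a function $\psi_K$ with $\Psi\le2^K$, and a set $E_K$ of measure at least $c/L_K$ on which the maximal error for $\psi_K$ is
\begin{equation}\label{eq:size}
\gg dLM\gg2^{K/2}K^{3/2}(\log K)^{-1/2}(\log_2K)^{1/2}.
\end{equation}

For a large prime $\ell$, define $\psi_K'(\ell n):=\psi_K(n)$, and let $\psi_K'$ vanish off the multiples of $\ell$. The solutions for $\psi_K'$ at $\alpha$ correspond to the solutions for $\psi_K$ at $\ell\alpha$ whose numerator is not divisible by $\ell$. The expected number of excluded solutions is at most $2^K/\ell$. So the maximal error for $\psi_K'$ satisfies \eqref{eq:size} on a set $E_K'$ which differs from $\{\alpha:\ell\alpha\bmod1\in E_K\}$ in measure at most $2^K/\ell$. Consequently $\lambda(U\cap E_K')\to\lambda(U)\lambda(E_K)$ as $\ell\to\infty$, for every measurable $U\subset[0,1]$.

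Choose the primes $\ell$ successively, so large that the support of $\psi_K'$ lies beyond all the earlier supports, and that $\lambda(U\cap E_K')\ge c\lambda(U)/(2L_K)$ for each $U$ in the finite algebra generated by the earlier sets $E'_{K'}$. Since $\sum1/L_K=\infty$, almost every $\alpha$ lies in infinitely many $E_K'$.

Let $\psi:=\sum_K\psi_K'$. Each error for $\psi_K'$ is a difference of two errors for $\psi$. So if $\alpha\in E_K'$, there is $N$ with $\Psi(N)\le2^{K+1}$ for which $|S(N,\alpha)-\Psi(N)|$ satisfies the lower bound \eqref{eq:size}. In particular the error is almost surely unbounded, and so $\Psi(N)\to\infty$ by the first Borel--Cantelli lemma. The function $x^{1/2}(\log x)^{3/2}(\log_2x)^{-1/2}$ is increasing for large $x$, and $\log_2K\to\infty$, so the theorem follows.
\end{proof}

\end{document}
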